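\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{center}
{\LARGE The Static Potential Energy in Quantum Gravity at One Loop.}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We define the static potential energy of two masses through an invariant average in euclidean quantum gravity. The world lines are level sets of three harmonic functions of the fluctuating metric. Unlike the earlier formula built on a central geodesic, this one reproduces Newton's law. We compute its complete correction of order $\hbar G^2$, which is finite and multiplies the Newton potential at distance $L$ by $1-43\hbar G/(20\pi L^2)$. At higher orders in $G$ the quantum correction contains $\log L$. We find the coefficient of this logarithm at order $G^3$ for arbitrary masses, and in closed form to all orders in $G$ at first order in one of the masses.
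\end{abstract}

\section{Introduction.}

The energy of two static sources is the simplest quantity in which a field theory displays its force law. In a gauge theory it is read off from the Wilson loop. In gravity each source contributes the exponential of minus its mass times the length of its world line. The difficulty is to say where the lines are, since the metric which would locate them is integrated over. We begin by recalling what is known.

\medskip
Modanese \cite{mod} proposed two formulas. In the first, the lines have fixed coordinates. Muzinich and Vokos \cite{mv} evaluated it at one loop and found a relative correction $17\hbar G/(20\pi L^2)$, but this definition is not invariant. In the second, the lines run on the two sides of a geodesic. This formula is invariant, and it was argued to give a negative energy. Ref.\ \cite{mod} left open the correction of order $\hbar$, and raised the possibility that it makes the effective coupling decrease at short distance. A related correlation of lines was measured in Regge gravity \cite{hw}.

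For freely moving masses, the scattering amplitude gives the relative correction $41\hbar G/(10\pi L^2)$ \cite{don,bdh}, and its velocity dependence is also known \cite{jps}. The motion of a test particle was studied in \cite{dm}. Closest to our approach is the work of Fr\"ob, Rein and Verch \cite{frv}. Following \cite{bfhpr,frob}, they used harmonic functions as invariant coordinates and computed the mean metric around one recoiling particle. All these quantum results are of order $G^2$, and none is an invariant energy of two masses held at rest.

The classical static potential in harmonic gauge is much better known. It has been computed diagrammatically through $G^8$ \cite{foffa,brun}, to all orders in $G$ at low orders in the mass ratio \cite{mont,ly}, and recursively for any masses \cite{lmwz}.

\medskip
In this paper we give an invariant formula whose classical limit is the harmonic-gauge potential, and we evaluate it at order $\hbar$. Our first result is
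\begin{equation}
V=-\frac{Gm_1m_2}{L}\left[1-\frac{G(m_1+m_2)}{2L}
-\frac{43+10\xi-30\xi^2}{20\pi}\,\frac{\hbar G}{L^2}\right]+O(G^3).
\label{res1}
\end{equation}
The basic definition has $\xi=0$. The values $\xi>0$ belong to a family of invariant definitions, and $\xi=1$ is the one underlying the classical calculations just quoted.

Our second result goes beyond order $G^2$. Put $\xi=0$ and $M=Gm_1$. At order $\hbar$, at first order in $m_2$ and to all orders in $M/L$, the part of $V$ containing $\log L$ is
\begin{equation}
V_{\log}=\frac{4\hbar Gm_2\log(L/L_0)}{\pi(L+M)^{3/2}(L-M)^{1/2}}
\left[\frac{M^2(2L-M)(5L-2M)}{6L^2(L+M)^2}
-\frac{59}{40}\,Q_1\!\left(\frac LM\right)\right].
\label{res2}
\end{equation}
Here $Q_1(y)=\frac y2\log\frac{y+1}{y-1}-1$, and $L_0$ is a renormalization length. To our knowledge both quantum corrections are new. They are derived in perturbation theory; we do not construct the functional integral non-perturbatively.

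\medskip
The paper is organized as follows. In \S\ \ref{conv} we fix our conventions. In \S\ \ref{geod} we show why the geodesic construction must be replaced, and in \S\ \ref{gen} we give the new formula. In \S\ \ref{metric} and \S\ \ref{lines} we compute the short-distance fluctuations of the metric and of the lines. Eq.\ (\ref{res1}) is derived in \S\ \ref{g2} and eq.\ (\ref{res2}) in \S\ \ref{allg}. Checks and consequences are collected in \S\ \ref{concl}.

\section{Conventions.}
\label{conv}

The signature is euclidean, $t=x^0$, $\kappa^2=32\pi G$, and $\hbar=1$ in intermediate steps. The action is
\[
S_E=-\frac{2}{\kappa^2}\int\sqrt g\,R ,
\]
with $[\nabla_\mu,\nabla_\nu]v^\rho=R^\rho{}_{\sigma\mu\nu}v^\sigma$ and $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$. The Einstein tensor is $G_{\mu\nu}$, and $\Ric^2=R_{\mu\nu}R^{\mu\nu}$. In perturbation theory the conformal mode is rotated as usual.

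We write the metric as $g+\kappa h$, where $g$ is a background. For a symmetric tensor $p_{\mu\nu}$ we denote the trace by $p$, the full contraction by a dot, and we put $\tilde p_{\mu\nu}=p_{\mu\nu}-\frac12g_{\mu\nu}p$. We also define
\[
\chi_\mu=\nabla^\nu\tilde h_{\mu\nu},\qquad
\Gamma_{\mu\alpha\beta}[h]=\nabla_{(\alpha}h_{\beta)\mu}-\tfrac12\nabla_\mu h_{\alpha\beta}.
\]
The quadratic part $S_2$ of the action satisfies \cite{tv}
\begin{align}
S_2[h]+\int\sqrt g\,\chi^2&=\int\sqrt g\left[\tfrac12\nabla_\lambda h\cdot\nabla^\lambda\tilde h-U(h)\right],\label{hess}\\
U(h)&=R_{\mu\alpha\nu\beta}h^{\mu\nu}h^{\alpha\beta}+R_{\mu\nu}h^{\mu\alpha}h^\nu{}_\alpha
-hR^{\mu\nu}h_{\mu\nu}-R\left(\tfrac12h\cdot h-\tfrac14h^2\right).\nonumber
\end{align}
This action defines the background Feynman gauge. We shall mostly use the background Landau gauge $\chi_\mu=0$. In flat space, with $n=k/|k|$, its propagator is
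\begin{equation}
\la h_{\mu\nu}\;p\cdot h\ra=\frac{\hat p_{\mu\nu}}{k^2},\qquad
\hat p_{\mu\nu}=\tilde p_{\mu\nu}-n_\mu(pn)_\nu-n_\nu(pn)_\mu .
\label{prop}
\end{equation}
The Feynman propagator has $\tilde p$ in place of $\hat p$.

\medskip
Power divergences are discarded, as in dimensional regularization. Logarithmic ones are multiples of
\[
\I=\int\frac{d^4k}{(2\pi)^4k^4}=\frac{\log\Lambda^2}{16\pi^2},
\]
and $A\doteq B$ means that the ultraviolet logarithm of $A$ is $B\,\I$. Averages over $n$ are denoted by $[\ ]_n$. We need
\begin{gather*}
[n_\mu n_\nu]_n=\tfrac14\delta_{\mu\nu},\qquad
[n_\mu n_\nu n_\rho n_\sigma]_n=\tfrac1{24}(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}),\\
[n_0^4n_1^2]_n=\tfrac1{64}.
\end{gather*}
For an operator $H=-\nabla^2-E$ on a bundle with curvature $\Omega_{\alpha\beta}$, the heat kernel expansion gives the coincidence limits \cite{bv}
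\begin{gather}
H^{-1}\doteq E+\tfrac16R,\qquad H^{-2}\doteq1,\nonumber\\
\nabla_\alpha\nabla_{\beta'}H^{-2}\doteq\tfrac12g_{\alpha\beta}\left(E+\tfrac16R\right)-\tfrac16R_{\alpha\beta}+\tfrac12\Omega_{\alpha\beta}.
\label{heat}
\end{gather}
The primed derivative acts on the second argument.

\medskip
Finally, let $u$ be the unit vector in the time direction. The weak field of masses at rest is $g_{00}=1+2\Phi$, $g_{ij}=(1-2\Phi)\delta_{ij}$, in harmonic coordinates, and
\begin{equation}
\varrho\equiv\pa_i\pa_i\Phi=\frac{\kappa^2}{8}\sum_am_a\delta^3({\bf x}-{\bf x}_a),\qquad
R_{\mu\nu}=\varrho\,(\delta_{\mu\nu}-2u_\mu u_\nu),\qquad R=2\varrho .
\label{weak}
\end{equation}

\section{Lines parallel to a geodesic.}
\label{geod}

In the invariant formula of \cite{mod} one draws a geodesic of length $T$ and transports a unit normal vector along it. The masses are placed along this vector at distances $-L_1$ and $L_2$, with $L_1+L_2=L$ and $m_1L_1=m_2L_2$. The energy is $-T^{-1}\log\la e^{-m_1\ell_1-m_2\ell_2}\ra$, where $\ell_a$ are the lengths of the two lines.

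Let us expand around flat space to first order in $h$. Transverse displacements do not change the lengths at this order. Since the central line has length $T$, its duration in coordinate time is $T-\frac\kappa2\int h_{00}({\bf 0})\,dt$. The tilt of the normal vector shifts the ends of the two lines in time by amounts proportional to $-L_1$ and $L_2$. These shifts cancel in the weighted sum, so
\begin{equation}
m_1\ell_1+m_2\ell_2=(m_1+m_2)T+\frac\kappa2\int dt\,
\big[m_1h_{00}({\bf x}_1)+m_2h_{00}({\bf x}_2)-(m_1+m_2)h_{00}({\bf 0})\big].
\label{three}
\end{equation}
The geodesic thus acts as a third source, of negative mass. One-graviton exchange gives the interaction
\[
-\frac{Gm_1m_2}{L}+G(m_1+m_2)\left(\frac{m_1}{L_1}+\frac{m_2}{L_2}\right),
\]
which is $+7Gm^2/L$ for equal masses. The argument for negativity in \cite{mod} relies on the extremal length of the geodesic. It does not apply, because the neighboring lines have different end points. Indeed, the integral in (\ref{three}) is odd in $h$.

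\section{General formula for the potential energy.}
\label{gen}

We take spacetime to be the product of a time circle of length $T$ and a large spatial ball, and keep the metric fixed and flat on the boundary. As in \cite{mod}, we assume a regularized functional integral over the metrics, whose average is denoted by brackets.

For each metric, the Dirichlet problem
\begin{equation}
\nabla^2X^i=0,\qquad X^i=x^i\ \text{on the boundary},\qquad i=1,2,3,
\label{harm}
\end{equation}
has a unique solution. We define the world line labelled by an interior point ${\bf x}$ as the set where $X^i=x^i$, and call its length $\ell({\bf x})$. By Sard's theorem, for almost every ${\bf x}$ this set is a finite union of smooth closed curves. It meets every time slice, since a continuous map of a ball which is the identity on the boundary covers the ball. No weak-field assumption is involved, and $\ell({\bf x})$ is invariant under all diffeomorphisms which fix the boundary. The potential at distance $L=|{\bf x}_1-{\bf x}_2|$ is
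\begin{equation}
V=-\lim\frac1T\log
\frac{\la e^{-m_1\ell({\bf x}_1)-m_2\ell({\bf x}_2)}\ra}
{\la e^{-m_1\ell({\bf x}_1)}\ra\la e^{-m_2\ell({\bf x}_2)}\ra},
\label{main}
\end{equation}
where first $T$ and then the radius of the ball tend to infinity.

\medskip
A form of negativity holds for any positive measure. The term of order $m_1m_2$ in (\ref{main}) is $-m_1m_2/T$ times the covariance of $\ell({\bf x}_1)$ and $\ell({\bf x}_2)$. A covariance is a positive kernel. Hence this term, whenever it exists, satisfies $\iint\varphi({\bf x}_1)\varphi({\bf x}_2)V\le0$ for every real test function $\varphi$.

\medskip
The definition belongs to a one-parameter family. We replace the equation in (\ref{harm}) by
\begin{equation}
\nabla^2X^i=\kappa\,\eta^\alpha\nabla_\alpha X^i ,
\label{drift}
\end{equation}
and average also over the vector field $\eta$ with the normalized weight $\exp(-\xi^{-1}\int\sqrt g\,\eta^2)$. The result is again invariant, and (\ref{harm}) is the case $\xi=0$.

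In perturbation theory we may add a fourth solution $X^0$ and use the $X^\mu$ as coordinates. Then $\kappa\eta^\mu=-\Gamma^\mu$, where $\Gamma^\mu$ is the contracted Christoffel symbol. The weight becomes the gauge-fixing term $(32\pi G\xi)^{-1}\int\sqrt g\,\Gamma_\mu\Gamma^\mu$, and the Jacobian becomes the Faddeev--Popov determinant. For $\xi=1$ this is the gauge-fixing term of \cite{foffa,brun}. Since (\ref{main}) is invariant, however, we may evaluate it in whichever gauge is convenient.

\section{Fluctuations of the metric.}
\label{metric}

We need two divergences in the background Landau gauge: that of the effective action $\Gamma_{\rm bulk}$ of gravitons and ghosts, and that of $\la hh\ra$ at coincident points. The background does not obey the vacuum equations at the masses. We obtain both divergences from the Feynman gauge by means of the Ward identity, in the spirit of \cite{bv}.

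Let $h^F$ be the Feynman-gauge field. We write
\[
h^F=h+w,\qquad w_{\mu\nu}=\nabla_\mu\vartheta_\nu+\nabla_\nu\vartheta_\mu,\qquad\chi[h]=0 .
\]
Then $\chi[h^F]=\D\vartheta$, where $\D_{\mu\nu}=g_{\mu\nu}\nabla^2+R_{\mu\nu}$. The first variation of $S_E$ is $\frac{2}{\kappa^2}\int\sqrt g\,G^{\mu\nu}\delta g_{\mu\nu}$, and it vanishes when $\delta g$ is a Lie derivative of the metric. Differentiating this identity once more, we find that the action (\ref{hess}) equals
\begin{equation}
S_2[h]+\int\sqrt g\,(\D\vartheta)^2+\delta S,\qquad
\delta S=4\int\sqrt g\,G^{\alpha\beta}\vartheta^\mu\,\Gamma_{\mu\alpha\beta}[h+\tfrac12w].
\label{ward}
\end{equation}
Without $\delta S$, the field $h$ is the Landau-gauge field and $\vartheta$ is independent of it, with covariance $\frac12\D^{-2}$. The integral over $\vartheta$ then cancels the Jacobian of the decomposition. We treat $\delta S$ as a perturbation.

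\medskip
For the effective action, terms of third order in $\delta S$ are ultraviolet finite, so
\[
\Gamma_{\rm bulk}\doteq\Gamma^F_{\rm bulk}-\la\delta S\ra+\tfrac12\la\delta S^2\ra_c .
\]
Up to the Gauss--Bonnet invariant, the result of 't Hooft and Veltman \cite{tv} is
\[
\Gamma^F_{\rm bulk}\doteq-\int\sqrt g\left(\tfrac1{120}R^2+\tfrac7{20}\Ric^2\right).
\]
Contracted with $G^{\alpha\beta}$, $\Gamma_{\mu\alpha\beta}[w]$ equals $\nabla_\alpha\nabla_\beta\vartheta_\mu+R_{\alpha\lambda\beta\mu}\vartheta^\lambda$. Eq.\ (\ref{heat}) therefore gives
\[
\la\delta S\ra\doteq\int\sqrt g\,G^{\alpha\beta}\left(\tfrac53R_{\alpha\beta}-\tfrac56g_{\alpha\beta}R\right)=\int\sqrt g\,\tfrac53\Ric^2 .
\]
In $\la\delta S^2\ra_c$ flat propagators suffice. The part of $\delta S$ containing $h$ contributes
\[
8\left[(Gn)^2+\tfrac14\Ric^2-\tfrac12R\,(nGn)-\tfrac18R^2-2(nGn)^2\right]_n=\tfrac83\Ric^2-\tfrac23R^2,
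\]
and the part containing $w$ contributes $8[(nGn)^2]_n=\frac23\Ric^2+\frac13R^2$. Thus
\begin{equation}
\Gamma_{\rm bulk}\doteq-\int\sqrt g\left(\tfrac7{40}R^2+\tfrac7{20}\Ric^2\right).
\label{bulk}
\end{equation}

\medskip
The divergence of $\la(p\cdot h)^2\ra$ is linear in the curvature. We express it through
\begin{gather*}
A_1=R_{\mu\alpha\nu\beta}p^{\mu\nu}p^{\alpha\beta},\qquad
A_2=R_{\mu\nu}p^{\mu\alpha}p^\nu{}_\alpha,\qquad
A_3=p\,R_{\mu\nu}p^{\mu\nu},\\
A_4=R\,p\cdot p,\qquad A_5=R\,p^2 .
\end{gather*}
By (\ref{hess}) and (\ref{heat}), the Feynman-gauge value is
\begin{equation}
2U(\tilde p)+\tfrac16R\,p\cdot\tilde p=2A_1+2A_2-2A_3-\tfrac56A_4+\tfrac5{12}A_5 .
\label{feyn}
\end{equation}
According to (\ref{ward}), we must subtract $\la(p\cdot w)^2\ra$ and add $\la(p\cdot h^F)^2\delta S\ra_c$. Using (\ref{heat}) with $E_{\mu\nu}=R_{\mu\nu}$ and $(\Omega_{\alpha\beta})_{\mu\nu}=R_{\mu\nu\alpha\beta}$ for the former, and flat propagators for the latter, we find
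\begin{align*}
\la(p\cdot w)^2\ra&\doteq A_1+\tfrac23A_2+\tfrac16A_4,\\
\la(p\cdot h^F)^2\delta S\ra_c&\doteq-8G^{\alpha\beta}\left[(pn)^\mu\left(n_\alpha\tilde p_{\beta\mu}-\tfrac12n_\mu\tilde p_{\alpha\beta}\right)-\tfrac12n_\alpha n_\beta(pn)^2\right]_n\\
&=-\tfrac53A_2+2A_3+\tfrac23A_4-\tfrac12A_5 .
\end{align*}
The Landau-gauge result is therefore
\begin{equation}
\la(p\cdot h)^2\ra\doteq A_1-\tfrac13A_2-\tfrac13A_4-\tfrac1{12}A_5 .
\label{hh}
\end{equation}
We shall use the following contractions, where an index $u$ denotes contraction with $u^\mu$:
\begin{gather}
\la h_{uu}^2\ra\doteq-\tfrac13R_{uu}-\tfrac5{12}R,\nonumber\\
\la h^{\alpha\lambda}h_\lambda{}^\beta\ra\doteq-R^{\alpha\beta}-Rg^{\alpha\beta},\qquad
\la h\,h^{\alpha\beta}\ra\doteq\tfrac23(R^{\alpha\beta}-Rg^{\alpha\beta}).
\label{contr}
\end{gather}

\section{Fluctuations of the lines.}
\label{lines}

Let the background be static, $N^2dt^2+g_{ij}dx^idx^j$, with the $x^i$ harmonic. We put
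\[
a_j=\pa_j\log N,\qquad S^i_{\alpha\beta}=\nabla_\alpha\nabla_\beta x^i=-\Gamma^i_{\alpha\beta}.
\]
The upper index of $S^i$ is a label, which covariant derivatives ignore. Each $S^i$ is traceless, and it satisfies $S^i_{uu}=a^i$ and $\nabla^\beta S^i_{\alpha\beta}=R^i{}_\alpha$.

The inverse metric density of $g+\kappa h$ is $\sqrt g\,(g^{\alpha\beta}-\kappa\tilde h^{\alpha\beta}+\kappa^2K^{\alpha\beta}+\dots)$, where
\[
K^{\alpha\beta}=h^{\alpha\lambda}h_\lambda{}^\beta-\tfrac12hh^{\alpha\beta}+g^{\alpha\beta}\left(\tfrac18h^2-\tfrac14h\cdot h\right).
\]
We expand $X^i=x^i+\kappa\zeta^i+\kappa^2\zeta_2^i+\dots$. For $\xi=0$, eq.\ (\ref{harm}) gives
\begin{equation}
\nabla^2\zeta^i=h\cdot S^i,\qquad
\nabla^2\zeta_2^i=-\nabla_\alpha\left(K^{\alpha i}-\tilde h^{\alpha\beta}\nabla_\beta\zeta^i\right).
\label{zeta}
\end{equation}
The level set is displaced by $-\kappa\zeta^j+\kappa^2(\zeta^i\pa_i\zeta^j-\zeta_2^j)$. Inserting this in its length, we obtain the second-order term
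\begin{align}
\ell^{(2)}=\kappa^2\int N\,dt\,\Big[&-\tfrac18h_{uu}^2-\tfrac12\zeta^j\nabla_jh_{uu}-h_{uj}\nabla_u\zeta^j-\tfrac12h_{uu}\zeta^ja_j\nonumber\\
&+\tfrac12g_{ij}\nabla_u\zeta^i\nabla_u\zeta^j+\frac{\zeta^i\zeta^j\pa_i\pa_jN}{2N}+a_j\left(\zeta^i\pa_i\zeta^j-\zeta_2^j\right)\Big].
\label{l2}
\end{align}

\medskip
The correlators containing $\zeta$ are at most linearly divergent. Curvature corrections to the propagators lower the degree of divergence by two, so we can use (\ref{prop}) in normal coordinates. For a Fourier component of $S$ with momentum $q$,
\[
\la h_{\mu\nu}\nabla_\lambda\zeta\ra=-\int\frac{d^4k}{(2\pi)^4}\frac{i(q-k)_\lambda\,\hat S_{\mu\nu}}{k^2(k-q)^2}
\doteq-iq_\lambda[\hat S_{\mu\nu}]_n+2iq_\rho[n_\rho n_\lambda\hat S_{\mu\nu}]_n .
\]
The other correlators are only logarithmically divergent: $\la h_{\mu\nu}\zeta\ra\doteq-[\hat S_{\mu\nu}]_n$ and $\la\nabla_u\zeta^i\nabla_u\zeta^j\ra\doteq[n_0^2\,\hat S^i\cdot S^j]_n$. Performing the averages,
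\begin{align}
\la h_{\mu\nu}\zeta^i\ra&\doteq-\tfrac12S^i_{\mu\nu},\nonumber\\
\la h_{\mu\nu}\nabla_\lambda\zeta^i\ra&\doteq-\tfrac16\nabla_\lambda S^i_{\mu\nu}
-\tfrac1{12}\left(\nabla_\mu S^i_{\nu\lambda}+\nabla_\nu S^i_{\mu\lambda}+g_{\lambda\mu}R^i{}_\nu+g_{\lambda\nu}R^i{}_\mu\right),\label{hz}\\
\la\nabla_u\zeta^i\nabla_u\zeta^j\ra&\doteq\tfrac16\left(S^i\cdot S^j-S^i_{u\alpha}S^j_u{}^\alpha\right).\nonumber
\end{align}
The correlator $\la\zeta\nabla h\ra$ follows from the Leibniz rule, while $\la\zeta\zeta\ra$ and $\la\zeta\pa\zeta\ra$ are ultraviolet finite.

We now insert (\ref{contr}) and (\ref{hz}) into (\ref{l2}). The first term gives $\frac1{24}R_{uu}+\frac5{96}R$. The second and third together give
\[
\tfrac14\pa_ja^j+\tfrac16\nabla_uS^j_{uj}+\tfrac1{12}(R-R_{uu}),
\]
where $\nabla_uS^j_{uj}=a^kS^j_{kj}-a_ja^j$. Apart from the term in $\la\zeta_2\ra$, we thus have $\la\ell^{(2)}\ra\doteq\kappa^2\int N\,dt\,\sigma$, with
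\begin{equation}
\sigma=\tfrac{13}{96}R-\tfrac1{24}R_{uu}+\tfrac14\pa_ja^j+\tfrac16\nabla_uS^j_{uj}+\tfrac14a_ja^j
+\tfrac1{12}g_{ij}\left(S^i\cdot S^j-S^i_{u\alpha}S^j_u{}^\alpha\right).
\label{sigma}
\end{equation}
This expression is exact in the background. For any weak static field $\pa_ja^j=-R_{uu}$ and the last three terms are quadratic, so that
\begin{equation}
\sigma_{\rm lin}=\tfrac{13}{96}R-\tfrac7{24}R_{uu}.
\label{siglin}
\end{equation}
Finally, the same correlators give the divergence of the source of $\zeta_2$:
\begin{equation}
\la K^{\alpha i}\ra\doteq-\tfrac43R^{\alpha i}+\tfrac13Rg^{\alpha i},\qquad
-\la\tilde h^{\alpha\beta}\nabla_\beta\zeta^i\ra\doteq\tfrac12R^{\alpha i}.
\label{source}
\end{equation}

\section{The potential energy at order $G^2$.}
\label{g2}

We expand (\ref{main}) around the stationary point of the total action, including the two lengths. At first order in $m_2$, the classical term is $m_2(N-1)$, where $N=\sqrt{(L-M)/(L+M)}$ is the Schwarzschild lapse in harmonic coordinates \cite{foffa}. By symmetry between the masses, this fixes the two classical terms in (\ref{res1}).

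The one-loop term of order $m_1m_2$ in $TV$ is the corresponding part of
\begin{equation}
\Gamma_{\rm bulk}+\left(m_1\la\ell_1^{(2)}\ra+m_2\la\ell_2^{(2)}\ra\right)-m_1m_2\la\ell_1^{(2)}\ell_2^{(2)}\ra_c .
\label{oneloop}
\end{equation}
The background is (\ref{weak}). Its correction of order $m_1m_2$ multiplies a scaleless tadpole and can be ignored. In the middle term each line moves in the field of the other mass. There $\la\zeta_2\ra$ is needed only in flat space, where it vanishes. The last term is evaluated in flat space.

After division by $T\kappa^4m_1m_2$, the Fourier transform of (\ref{oneloop}) is a dimensionless one-loop integral which depends on a single momentum ${\bf q}$. If it is infrared finite, it must have the form
\[
(16\pi^2)^{-1}\,v\log(\Lambda^2/q^2)+{\rm const}.
\]
Constants and counterterms are contact terms. The Fourier transform of $\log q^2$ is $-1/(2\pi L^3)$, so at $L>0$ the quantum correction is
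\begin{equation}
\delta V=32\,v\,\frac{\hbar G^2m_1m_2}{\pi L^3}.
\label{dv}
\end{equation}
It remains to compute the three contributions to $v$ and to check infrared finiteness.

\medskip
By (\ref{weak}), the integrand of (\ref{bulk}), including its sign, is $-\frac{21}{10}\varrho^2$. Its cross term gives
\[
v_1=-\tfrac{21}{320}.
\]

For the middle term, (\ref{siglin}) gives $\sigma=\frac9{16}\varrho$. When $\xi>0$, eq.\ (\ref{drift}) adds to $\zeta^i$ the term $\nabla^{-2}\eta^i$, which is independent of $h$. In the field (\ref{weak}) we have $\sqrt g\,\nabla^2=\pa^2-4\Phi\,\pa_t^2$ and $\sqrt g\,g^{ij}=\delta^{ij}$. The covariance of the added term is therefore $\frac\xi2\delta^{ij}(\pa^2-4\Phi\,\pa_t^2)^{-2}$. It contributes $\la\zeta^i\zeta^j\ra\doteq\frac\xi2\delta^{ij}$ and
\[
\la\dot\zeta^i\dot\zeta^i\ra=12\xi\Phi\int\frac{d^4k}{(2\pi)^4}\frac{k_0^4}{k^4(k+q)^2}
\doteq12\xi\Phi\left[n_0^4\left(4(n\cdot q)^2-q^2\right)\right]_n=\tfrac34\xi\varrho .
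\]
By (\ref{l2}), $\sigma$ increases by $(\frac14+\frac38)\xi\varrho$. Adding the two lines,
\[
v_2=2\cdot\tfrac18\left(\tfrac9{16}+\tfrac58\xi\right)=\tfrac9{64}+\tfrac5{32}\xi .
\]

In flat space $\zeta^i=\pa^{-2}\eta^i$, and an integration by parts reduces (\ref{l2}) to
\[
\ell^{(2)}=\kappa^2\int dt\left(-\tfrac18h_{00}^2+\zeta^if_i+\tfrac12\dot\zeta^i\dot\zeta^i\right),\qquad f_i=\Gamma_{i00}[h].
\]
The propagators are
\[
\la h_{00}h_{00}\ra=\frac{\frac12-2n_0^2}{k^2},\qquad
\la f_if_j\ra=\tfrac12n_0^2(1-n_0^2)\delta_{ij}+\tfrac18n_in_j,\qquad
\la\zeta^i\zeta^j\ra=\frac{\xi\,\delta^{ij}}{2k^4}.
\]
The three terms of $\ell^{(2)}$ are mutually uncorrelated, and Wick's theorem gives
\[
v_3=-\left[\tfrac1{32}\left(\tfrac12-2n_0^2\right)^2+\tfrac\xi2\la f_if_i\ra+\tfrac38\xi^2n_0^4\right]_n
=-\tfrac1{128}-\tfrac9{64}\xi-\tfrac3{64}\xi^2 .
\]

\medskip
For $\xi=0$ every propagator is $O(k^{-2})$ at small $k$, so there is no infrared divergence. For $\xi>0$ an infrared logarithm arises only when two undifferentiated $\zeta$'s are contracted. This happens in two places. The term $\zeta^i\zeta^j\pa_i\pa_jN$ gives it the coefficient $2\cdot\frac18\cdot\frac\xi4=\frac\xi{16}$. In $v_3$ the other propagator then carries the spatial momentum ${\bf q}$, for which $\la f_if_i\ra=\frac18$, and the coefficient is $-\frac\xi{16}$. The two cancel, as they must, since a common translation of the lines does not change the energy.

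Summing the three contributions, we obtain
\begin{equation}
32\,v=-\frac{21}{10}+\left(\frac92+5\xi\right)-\left(\frac14+\frac92\xi+\frac32\xi^2\right)=\frac{43+10\xi-30\xi^2}{20}.
\label{sum}
\end{equation}
Together with (\ref{dv}), this establishes (\ref{res1}).

\section{The logarithmic term to all orders in $G$.}
\label{allg}

We now set $\xi=0$ and work to first order in $m_2$. The energy of the second mass is $m_2\la\ell({\bf x}_2)\ra/T$, where the average is taken in the presence of $m_1$. The tree graphs sum to the Schwarzschild metric \cite{duff},
\[
N^2dt^2+N^{-2}dr^2+(r+M)^2d\Omega^2,\qquad N^2=\frac{r-M}{r+M},
\]
whose harmonic functions are $x^i=re^i$, with $e^i$ the radial unit vector.

At order $\hbar$, a graph with $j\geq1$ insertions of $m_1$ is $\hbar Gm_2M^j/L^{j+2}$ times a function of $\Lambda L$. The coefficient of $\log L$ is thus the coefficient of $\log\Lambda$. Ultraviolet divergences are local, so they arise in empty space, on the line of $m_2$, or on the line of $m_1$.

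\medskip
Empty space gives no contribution. The divergence (\ref{bulk}) is quadratic in the Ricci tensor, so its variation vanishes there, and so does the divergence (\ref{source}). The Gauss--Bonnet term has no variation in four dimensions.

\medskip
The line of $m_2$ gives $m_2\kappa^2N\sigma\,\I$, evaluated at $r=L$. Put $b=M/(r+M)^2$, so that $a^j=be^j$. In an orthonormal frame, with $A,B$ tangent to the sphere, the non-zero components of $S^i$ are
\[
S^i_{uu}=S^i_{rr}=be^i,\qquad S^i_{AB}=-be^i\delta_{AB},\qquad S^i_{rA}=bN\,\pa_Ae^i ,
\]
where $\pa_A$ is the derivative on the unit sphere. The matrix $g_{ij}$ has the radial eigenvalue $N^{-2}$ and the tangential eigenvalue $(r+M)^2/r^2$. Hence
\begin{gather*}
\pa_ja^j=\nabla_uS^j_{uj}=\frac{2b^2(r+M)}{r},\qquad
a_ja^j=g_{ij}S^i_{u\alpha}S^j_u{}^\alpha=\frac{b^2}{N^2},\\
g_{ij}S^i\cdot S^j=\frac{4b^2}{N^2}+\frac{4b^2(r^2-M^2)}{r^2}.
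\end{gather*}
Eq.\ (\ref{sigma}) becomes
\begin{equation}
\sigma=b^2\left[\frac{5(r+M)}{6r}+\frac1{2N^2}+\frac{r^2-M^2}{3r^2}\right]
=\frac{b^2(2r-M)(5r-2M)}{6r^2N^2}.
\label{sigs}
\end{equation}

\medskip
A divergence on the line of $m_1$ changes the mean fields at $r>0$ by a static, spherically symmetric, decaying solution of the linearized equations. Up to a change of coordinates there are three such solutions.

The first is a change of $M$. The second is the field of a stress which arises because $\ell({\bf x}_1)$ depends on the metric everywhere through the $X^i$. A force acting on the $X^i$ at ${\bf x}_1$ produces the stress $\nabla_{(\alpha}\lambda_i\nabla_{\beta)}x^i$, where the Lagrange multipliers $\lambda_i$ of (\ref{harm}) are harmonic. Spherical symmetry requires $\lambda_i\sim e^i/r^2$. Both solutions change the curvature at order $r^{-3}$. They are excluded, because a graph of order $\hbar$ changes it by $\hbar GM^j/r^{j+4}$.

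The third solution leaves the metric unchanged and adds to $X^i$ a harmonic function $F(r)e^i$, where
\[
\big((r^2-M^2)F'\big)'=2F .
\]
The decaying solution is $Q_1(r/M)\sim M^2/(3r^2)$. The coefficient of $e^i/r^2$ has the dimension of a volume, so it is a pure number times $\hbar GM$. It is therefore determined completely at first order in $m_1$. The need for this kind of renormalization of the harmonic coordinates was noticed at first order in \cite{frv}.

\medskip
Let us compute this number. At first order in $m_1$, the divergent part of the mean displacement obeys
\begin{equation}
\pa_j\pa_j\la X^i-x^i\ra=-\kappa^2\I\,\beta\,\pa_i\varrho ,
\label{beta}
\end{equation}
where $\beta$ is the sum of three terms.

The first comes from the mean metric. By (\ref{bulk}) and (\ref{siglin}), the divergent effective action changes under a static variation of the metric by $\I\int J^{\mu\nu}\delta R_{\mu\nu}$, with
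\[
J^{\mu\nu}=-\tfrac7{20}R\,\delta^{\mu\nu}-\tfrac7{10}R^{\mu\nu}
+8\varrho\left(\tfrac{13}{96}\delta^{\mu\nu}-\tfrac7{24}u^\mu u^\nu\right),\qquad
J^{ij}=-\tfrac{19}{60}\varrho\,\delta^{ij}.
\]
We have $J^{\mu\nu}\delta R_{\mu\nu}=\tilde J^{\mu\nu}\delta G_{\mu\nu}$, and the linearized Einstein operator is self-adjoint. The corrected field equation is therefore solved by $\delta g=-\frac12\kappa^2\I\tilde J$, which vanishes at $r>0$. The inverse metric density changes by $\frac12\kappa^2\I J^{\mu\nu}$, and so $\beta_1=-\frac{19}{120}$.

The second comes from (\ref{zeta}) and (\ref{source}), which give $\beta_2=-\frac43+\frac23+\frac12=-\frac16$.

The third is the change of $\la K^{ij}\ra$ caused by the factor $e^{-m_1\ell_1^{(2)}}$, that is
\[
\tfrac18\kappa^2m_1\int dt\,\la K^{ij}h_{00}^2({\bf x}_1)\ra_c\doteq2\varrho\,[K^{ij}(\hat p)]_n,\qquad p_{\mu\nu}=u_\mu u_\nu .
\]
Here $K(\hat p)$ is the quadratic form $K$ evaluated on the tensor (\ref{prop}), whose components are
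\[
\hat p_{00}=\tfrac12-2n_0^2,\qquad\hat p_{0i}=-n_0n_i,\qquad\hat p_{ij}=-\tfrac12\delta_{ij}.
\]
The spatial trace is $K^{ii}(\hat p)=n_0^2-n_0^4-\frac38$, with average $-\frac14$. Thus $\beta_3=-\frac16$.

\medskip
The sum is $\beta=-\frac{59}{120}$. Eq.\ (\ref{beta}) gives $\la X^i-x^i\ra\doteq\frac{59}{120}\kappa^2Me^i/r^2$ at first order. To all orders, therefore,
\[
\la X^i-x^i\ra\doteq\frac{59}{40}\,\frac{\kappa^2}{M}\,Q_1(r/M)\,e^i .
\]
The line with $|X|=L$ is displaced inwards by this amount, and $dN/dr=b/N$. Adding the contribution (\ref{sigs}), we find
\begin{equation}
V\doteq m_2\kappa^2\left[N\sigma-\frac{59}{40}\,\frac{Q_1(L/M)}{N(L+M)^2}\right]_{r=L}.
\end{equation}
Since $\kappa^2\I=(4G/\pi)\log\Lambda$, replacing $\log\Lambda$ by $\log(L/L_0)$ gives (\ref{res2}).

The expansion of (\ref{res2}) converges for $L>M$ and begins with
\[
V_{\log}=\frac{\hbar G^3m_1^2m_2}{\pi L^4}\left(\frac{47}{10}-\frac{721}{30}\frac{Gm_1}{L}+\dots\right)\log\frac L{L_0}.
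\]
At order $\hbar G^3$ only the monomials $m_1^2m_2$ and $m_1m_2^2$ occur. For arbitrary masses, the complete logarithm at this order is therefore
\begin{equation}
\frac{47}{10\pi}\,\frac{\hbar G^3m_1m_2(m_1+m_2)}{L^4}\log\frac L{L_0}.
\label{g3}
\end{equation}
The non-logarithmic terms of order $\hbar G^3$ and higher depend on the finite parts of the counterterms, and we have not computed them.

\section{Checks and concluding remarks.}
\label{concl}

Two parts of the calculation can be compared with the literature. If we omit $\zeta$ and use the Feynman-gauge values, including (\ref{feyn}), the three terms of $-32v$ are $\frac{43}{30}$, $-\frac56$ and $\frac14$. These agree one by one with eq.\ (2.24) of \cite{mv}. Also, the value $-32v_1=\frac{21}{10}$, which tests (\ref{ward}), agrees with eq.\ (3.13) of \cite{bfm} at vanishing gauge parameter.

As a check of gauge independence, we repeated the calculation of $v$ and $\beta$ for $\xi=0$ in the background Feynman gauge, where $\zeta^i$ contains the additional term $\vartheta^i$. The three terms of $32v$ become $-\frac{43}{30}$, $\frac{59}6$ and $-\frac{25}4$. Those of $\beta$ become $\frac{27}{40}$, $\frac13$ and $-\frac32$. Both sums are unchanged.

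\medskip
For $0\le\xi\le1$, the quantum correction in (\ref{res1}) makes the effective coupling decrease at short distance. This is the behavior anticipated in \cite{mod}, and its sign is opposite to that found with the non-invariant definition in \cite{mv}.

Massless matter enters at this order only through $\Gamma_{\rm bulk}$. With $N_0$ conformal scalars, $N_{1/2}$ Dirac fields and $N_1$ vectors, its known contribution \cite{dl,frv} changes the coefficient $43/20$ into
\[
\frac{43}{20}-\frac{N_0+6N_{1/2}+12N_1}{45}.
\]
For $\xi=0$ the sign is reversed precisely when $N_0+6N_{1/2}+12N_1\geq97$.

\medskip
Our coefficients are independent of the gauge used to compute them, but they refer to a particular invariant definition of the distance and of being at rest. The dependence on $\xi$ shows this explicitly. There is thus no conflict with the coefficient $41/10$ of \cite{bdh}, which describes masses that are free to recoil.

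Eq.\ (\ref{main}) can also be used on a lattice. For each configuration one solves three linear Dirichlet problems and measures the lengths of two level sets. Eqs.\ (\ref{res1}) and (\ref{g3}) give the long-distance quantum corrections which such a calculation should reproduce, if its continuum limit is described by Einstein gravity around flat space.

\end{document}
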